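\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,a4}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\mh}{\mathbb{H}}
\newcommand{\mx}{\mathbb{X}}
\newcommand{\md}{\mathbb{D}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Uu}{{\mathcal U}}
\def\E#1#2{\langle #1,#2\rangle}
\def\d{\mathrm{d}}
\def\arctanh{\mathop{\mathrm{arctanh}}}
\def\Dim{\noindent\emph{Proof: }}
\def\cvd{\nopagebreak\par\rightline{$_\blacksquare$}}

\title{Wick rotations in 3D gravity\\ as radial projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A flat spacetime encoded by a measured geodesic lamination can be {\it
bent without stretching} in a flat space of dimension four. Seen from the
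origin, the bent spacetime has constant curvature.

From this observation we get a short proof of the theorem of Benedetti and
Bonsante on canonical Wick rotations and rescalings, for arbitrary measured
geodesic laminations of $\mh^2$. One first order expansion settles the
hyperbolic, de Sitter and anti de Sitter cases together, and produces the
universal rescaling functions. No approximation of spacetimes is needed. We
also prove the global statements about the hyperbolic and projective
boundaries, the initial singularities and the AdS domain.
\end{abstract}

\noindent\emph{Keywords: Wick rotation, cosmological time, measured geodesic
lamination, bending, isometric immersion, Thurston metric.}

\section{Introduction}

A measured geodesic lamination $\lambda\in\Mm\Ll(\mh^2)$ determines a flat
spacetime, a de Sitter one, an anti de Sitter one and a hyperbolic
$3$-manifold. Benedetti and Bonsante \cite{BB1} discovered that the last
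three metrics are obtained from the first by formulas that do not involve
$\lambda$. The aim of this paper is to give a simple reason for this fact.

\paragraph{Models}
Let $\mx_0$ be $\mr^3$ with the Minkowski form $h_0=\E{\cdot}{\cdot}$. Let
$\mh^2\subset\mx_0$ be the future unit hyperboloid, with distance $d$. For
$\kappa=\pm1$ form the orthogonal sum
\[
 E_\kappa=\mx_0\oplus\mr e,\qquad \E ee=\kappa .
\]
Then $\mh^3$ is the future sheet of $\{\E zz=-1\}\subset E_1$, and
$\hat\mx_\kappa=\{\E zz=\kappa\}\subset E_\kappa$ is the de Sitter
($\kappa=1$) or anti de Sitter ($\kappa=-1$) space. Its image in
$\mathbb P(E_\kappa)$ is the Klein model $\mx_\kappa$. Thus
$\mathbb P(E_1)=\mh^3\cup S^2_\infty\cup\mx_1$.

\paragraph{The WR-rescaling theorem}
The {\it cosmological time} of an event is the supremum of the lengths of the
past directed causal curves issuing from it. The flat spacetime encoded by
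$\lambda$ is a convex domain $\Uu=\Uu^0_\lambda\subset\mx_0$, whose points
decompose as
\[
 p=r(p)+T(p)N(p).
\]
Here $T$ is the cosmological time, $N(p)\in\mh^2$, and $r(p)$ lies in the
{\it initial singularity} $\Sigma$ (see Section \ref{flat}). We write
$\Uu(a)=T^{-1}(a)$, $\Uu(>a)=\{T>a\}$, and so on, and we split the flat
metric as
\[
 h_0=-\d T^2+k .
\]
The {\it Wick rotation} (WR) of $h_0$ directed by the gradient of $T$, with
horizontal and vertical rescaling functions $\alpha$ and $\beta$, is
$\beta\,\d T^2+\alpha k$. The corresponding {\it rescaling} is
$-\beta\,\d T^2+\alpha k$.

\begin{teo}[Benedetti--Bonsante]\label{main}
For every $\lambda\in\Mm\Ll(\mh^2)$ there are local
$\mathrm C^1$-diffeomorphisms $D:\Uu\to\mathbb P(E_1)$ and
$\Delta:\Uu\to\mx_{-1}$ with the following properties.
\begin{enumerate}
\item[(1)] $D$ sends $\Uu(>1)$, $\Uu(1)$, $\Uu(<1)$ into $\mh^3$,
$S^2_\infty$, $\mx_1$ respectively. The hyperbolic, de Sitter and anti de
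Sitter metrics pull back to
\begin{align*}
 g&=\frac{\d T^2}{(T^2-1)^2}+\frac{k}{T^2-1}&&\text{on }\Uu(>1),\\
 h_1&=-\frac{\d T^2}{(1-T^2)^2}+\frac{k}{1-T^2}&&\text{on }\Uu(<1),\\
 h_{-1}&=-\frac{\d T^2}{(1+T^2)^2}+\frac{k}{1+T^2}&&\text{on }\Uu .
\end{align*}
\item[(2)] Both maps are equivariant for any group $\Gamma\subset SO^+(2,1)$
preserving $\lambda$.
\item[(3)] The completion of $M_\lambda=(\Uu(>1),g)$ is obtained by adding an
isometric copy of $\mh^2$, to which $D$ extends as the bending map along
$\lambda$. The distance from this boundary is $\delta=\arctanh(1/T)$. It is
the second component of a homeomorphism
$\overline M_\lambda\to\mr^2\times[0,\infty)$.
\item[(4)] $D|_{\Uu(1)}$ is conformal. It develops a projective structure
whose Thurston metric is $k$ and whose canonical strata are the fibres of $r$.
\item[(5)] The cosmological times of $h_1$ and $h_{-1}$ are $\arctanh T$ and
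$\arctan T$. Their level sets are complete Cauchy surfaces. The maps $D$ and
$\Delta$ extend continuously to $\Sigma$, preserving the lengths of its arcs.
\item[(6)] Bending along $\lambda$ embeds $\mh^2$ isometrically onto a surface
$S_\lambda\subset\mx_{-1}$. Let $\Uu^{-1}_\lambda$ be its domain of
dependence. Then $\Delta$ is a diffeomorphism onto the past $\Pp_\lambda$ of
$S_\lambda$ in $\Uu^{-1}_\lambda$, which is the region of cosmological time
$<\pi/2$, and $\Delta$ is injective on $\Sigma$. The map $D\circ\Delta^{-1}$
extends continuously to the slab $\Uu^{-1}_\lambda([\pi/4,\pi/2])$, and on
$S_\lambda\cong\mh^2$ it is the bending map into $\mh^3$.
\end{enumerate}
\end{teo}

These are the correlations 1--4 of the Introduction of \cite{BB1}, in the
detailed form given there by Theorems 4.7, 4.10, 4.15, 5.1, 6.9 and their
corollaries. Since $\delta$ and the new cosmological times are functions of
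$T$, the inverse operations are directed by their gradients and are universal
as well. Two normalizations should be noted. In the dS and AdS statements of
\cite{BB1} the letters $\alpha,\beta$ are interchanged with respect to the
definition. Also, the AdS metric of the level $\pi/4$ is $k/2$, so it is the
Thurston metric up to that constant.

\paragraph{The idea of the proof}
The usual bending acts on $\mh^2$. We apply the same cocycle $B$ to the whole
of $\Uu$, placed in the affine hyperplane $e+\mx_0$:
\[
 F(p)=B(r(p))\,\bigl(e+T(p)N(p)\bigr)\in E_\kappa .
\]
To first order $B$ moves $e$ by $\d r$, and this is exactly the term by which
$\d(TN)$ differs from $\d p$. So $F$ is an {\it isometric immersion}.
Moreover $\E FF=\kappa-T^2$. The maps $D$ and $\Delta$ are the radial
projections of $F$, and (1) follows at once. This part of the proof ends with
Subsection \ref{WR}. The rest of the paper deals with (2)--(6).

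\paragraph{Earlier work}
The proof in \cite{BB1} computes each geometry in coordinates for one weighted
geodesic, and passes to finite laminations by local models. It reaches the
general case through convergence theorems for domains, cosmological times and
lifted cocycles, with uniform bounds on second derivatives. None of these
steps is needed here, and we use no result of \cite{BB1}. The theory is
extended to laminations on straight convex sets in \cite{BB2} and surveyed in
\cite{BB3}. We do not discuss that extension, nor the classification and
earthquake results of these works.

The flat domain and AdS bending are due to Mess \cite{M}. The role of $T$ was
pointed out in \cite{BG}, and the de Sitter spacetimes are those of Scannell
\cite{Sc}. The facts of Sections \ref{lam} and \ref{flat} are essentially
known (see \cite{Bo,Ba}); we prove them to keep the paper self-contained.
Bending is Thurston's notion, and the cocycle is that of Epstein and Marden
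\cite{EM}. We obtain it from the classical equation for rolling a quadric
along a curve (Cartan's development). The relation between $r$ and the
derivative of bending appears, for holonomies, in \cite[Section 7]{BB1}; see
also \cite{MS} for a uniform treatment of the three curvatures. For (4) we use
the classical light cone model of $S^2_\infty$, and we keep from \cite{BB1}
the plan of finding round discs on which $D$ expands lengths. What we believe
to be new is the immersion $F$ and its use.

\section{Measured geodesic laminations}\label{lam}

We regard $\lambda=(\Ll,\mu)$ as a Radon measure $\mu$ on the space of
geodesics of $\mh^2$, whose support $\Ll$ consists of pairwise disjoint
geodesics, the {\it leaves}. The atoms of $\mu$ are the {\it weighted} leaves;
there are countably many. A {\it stratum} is a leaf or the closure of a
complementary region. It is the convex hull of its ideal points. We fix a base
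point $x_0$ on no weighted leaf.

\paragraph{Sites}
Replace each leaf of weight $a>0$ by an interval $[0,a]$ of formal parallel
copies, ordered from one side of the leaf to the other and carrying Lebesgue
measure. Now the measure has no atoms. A {\it site} over $x\in\mh^2$ is the
point $x$ together with, if $x$ is on a weighted leaf, the choice of one copy.
Every leaf or copy, with at most one exception, has a given site on a definite
side.

Let $\xi,\eta$ be sites over $x,y$. The leaves separating them are totally
ordered from $\xi$ to $\eta$, and have finite mass $m$. For almost every
$s\in[0,m]$ exactly one of them is preceded by mass $s$. Let $v(s)\in\mx_0$ be
its unit normal pointing towards $\eta$. We call the bounded measurable
function $v$ the {\it itinerary} from $\xi$ to $\eta$. The {\it reverse}
itinerary, from $\eta$ to $\xi$, is $-v(m-s)$. The half-planes
$\{\E{v(s)}{\cdot}\ge0\}$ are nested, so
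\begin{equation}\label{signs}
 \E{v(s)}{x}\le0\le\E{v(s)}{y},\qquad \E{v(s)}{v(t)}\ge1 .
\end{equation}

\begin{lem}[Tripod]\label{tripod}
Given sites $\xi_1,\xi_2,\xi_3$, there are functions $v_1,v_2,v_3$ such that,
for $i\ne j$, the itinerary from $\xi_i$ to $\xi_j$ is $v_i$ followed by the
reverse of $v_j$.
\end{lem}
\Dim Let $A_i$ be the set of leaves separating $\xi_i$ from both the other
sites, ordered by inclusion of the sides containing $\xi_i$. Let $v_i$ list
their normals. Up to a null set, the leaves separating $\xi_i$ from $\xi_j$
form $A_i\cup A_j$. A leaf of $A_j$ cannot precede one of $A_i$, for then the
third site would lie on two disjoint sides. \cvd

\paragraph{The dual tree}
Let $\rho(\xi)\in\mx_0$ be the integral of the itinerary from $x_0$ to $\xi$.
We identify a site $\xi$ over $x$ with the pair $(x,\rho(\xi))$. The values of
$\rho$ over $x$ form a set $R(x)$, which is a point or a compact segment
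parallel to $x^\perp$. Put $\Sigma=\bigcup_xR(x)$.

{\it From now on $v:[0,m]\to\mx_0$ denotes the itinerary from a site
$(x,\rho)$ to a site $(y,\rho')$.} By Lemma \ref{tripod} and (\ref{signs}),
\begin{equation}\label{mono}
 \rho'-\rho=\int_0^mv(s)\,\d s,\qquad
 \E{\rho'-\rho}{x}\le0\le\E{\rho'-\rho}{y}.
\end{equation}
The unit speed curve $s\mapsto\rho+\int_0^sv$ is the {\it arc}
$[\rho,\rho']$ of $\Sigma$.

Consider the Euclidean norm $\|w\|_x^2=\E ww+2\E wx^2$. By (\ref{signs}) we
have $m^2\le\E{\rho'-\rho}{\rho'-\rho}$ and $\|v\|_x\le1-\sqrt2\E vx$.
Integrating,
\begin{equation}\label{mass}
 m\le\int_0^m\|v(s)\|_x\,\d s\le3\|\rho'-\rho\|_x .
\end{equation}
These norms are uniformly equivalent for $x$ in a compact set, and we shall
often drop the subscript. In particular $\rho=\rho'$ if and only if $m=0$.
Since $\Ll$ is the support of $\mu$, it follows that
$C_\rho=\{x\,|\,\rho\in R(x)\}$ is a stratum.

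\begin{lem}\label{proper}
If $(x_j,\rho_j)$ are sites and $x_j\to x$, then a subsequence of $(\rho_j)$
converges to a point of $R(x)$.
\end{lem}
\Dim Choose a site over $x$ that is separated from $(x_j,\rho_j)$ by no copy
of a leaf through $x$. The leaves separating these two sites miss $x$ and pass
within distance $d(x,x_j)$ of it. Their mass tends to $0$ and their normals
stay bounded. So the distance from $\rho_j$ to the compact set $R(x)$ tends to
$0$. \cvd

\section{Flat $\Mm\Ll(\mh^2)$-spacetimes}\label{flat}

The domain encoded by $\lambda$ is
\[
 \Uu=\{\rho+ax\ |\ (x,\rho)\text{ a site},\ a>0\}.
\]

\begin{prop}\label{domain}
(1) $\Uu$ is open and convex. A point $p=\rho+ax$ of $\Uu$ determines
$r(p)=\rho$, $T(p)=a$ and $N(p)=x$.

(2) $N$ and $r$ are locally Lipschitz, and $T$ is $\mathrm C^1$ with
$\d T=-\E N\cdot$. So $k=h_0+\d T^2$ is positive semidefinite, with kernel
$\mr N$.

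(3) The map $(N,T):\Uu\to\mh^2\times(0,\infty)$ is proper. Along a Lipschitz
path, $T|\dot N|\le|\dot p|_k$ almost everywhere.
\end{prop}
\Dim For $p\in\mx_0$ and $y\in\mh^2$ put $\phi_p(y)=\E{\rho'-p}{y}$, with any
$\rho'\in R(y)$. This is continuous by Lemma \ref{proper}. If $p=\rho+ax$, then
(\ref{mono}) gives $\phi_p(y)\ge a\cosh d(x,y)$, with equality at $y=x$. So
$x$ is the only minimum point of $\phi_p$ and $a$ is the minimum, which proves
uniqueness. It also shows that $\Uu$ lies in the open convex set
$\{p\,|\,\inf_y\phi_p(y)/\|y\|>0\}$.

Conversely, for $p$ in this set $\phi_p$ has a minimum $a>0$ at some $x$. The
compact convex set $K=R(x)+ax-p$ lies in $x^\perp$. By (\ref{mono}),
\[
 0\le\phi_p(y)-\phi_p(x)\le\E{\rho'-p}{y-x}.
\]
Let $y$ tend to $x$ along the ray with initial direction $w\in x^\perp$.
Lemma \ref{proper} gives a point $z\in K$ with $\E zw\ge0$. As $w$ is
arbitrary, no line of $x^\perp$ strictly separates $K$ from $0$. Hence
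$0\in K$, that is $p\in\Uu$.

Now let $p=\rho+ax$, $q=\rho'+a'y$ and $d=d(x,y)$. By (\ref{mono}),
\begin{equation}\label{lip}
 \E{q-p}{y-x}\ge(a+a')(\cosh d-1).
\end{equation}
Since $\|y-x\|_x\le\sqrt2\sinh d$, we get
$a\tanh(d/2)\le\sqrt2\|q-p\|_x$. So $N$ is locally Lipschitz. The inequalities
$T(q)\le\phi_q(x)$ and $T(p)\le\phi_p(y)$ read
\[
 -\E{q-p}{y}\le T(q)-T(p)\le-\E{q-p}{x}.
\]
Together with $r=p-TN$, this proves (2). Properness is Lemma \ref{proper}.
Finally, (\ref{lip}) gives $T|\dot N|^2\le\E{\dot p}{\dot N}$, and this is at
most $|\dot p|_k|\dot N|$ because $\dot N\perp N$. \cvd

\begin{lem}\label{time}
Let $I=(0,a_0)$, with $a_0\le\infty$. Let $\alpha,\tau$ be smooth functions on
$I$ with $\alpha>0$, $\tau'>0$ and $\tau(0^+)=0$. Then the metric
$-\d(\tau\circ T)^2+\alpha(T)k$ on $T^{-1}(I)$ has cosmological time
$\tau\circ T$, realized by the segments from $p$ to $r(p)$. Its level sets are
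complete Cauchy surfaces.
\end{lem}
\Dim Along a causal curve $\tau\circ T$ is strictly monotone, and its variation
bounds the length. Equality holds for the segment from $p$ to $r(p)$. This
proves the first claim.

Consider a path of finite $k$-length along which $T$ is monotone and stays in
a compact part of $I$. By Proposition \ref{domain}(3) it stays in a compact
set. It has finite length for the Riemannian metric $\d T^2+k$, so it has an
endpoint. Thus level sets are complete. On a causal curve
$\sqrt\alpha\,|\dot p|_k\le|\dot\tau|$, so the same remark applies to any end
of it along which $T$ has a limit in $I$. Hence $T$ takes all values in $I$ on
an inextendible causal curve. \cvd

In particular $T$ is the cosmological time of $\Uu$, and $\Sigma$ is its
initial singularity.

\section{WR: from flat to hyperbolic geometry}\label{hyp}

In the first three subsections $\kappa=\pm1$ is arbitrary.

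\subsection{Bending cocycle}

For $v\in\mx_0$ define $X(v)\in\mathfrak{so}(E_\kappa)$ by
\[
 X(v)e=v,\qquad X(v)w=-\kappa\E vw\,e\quad(w\in\mx_0).
\]
If $v$ is the unit normal of a geodesic of $\mh^2$, then $\exp(aX(v))$ is the
rotation of angle $a$ around that geodesic, in $\mh^3$ or in $\hat\mx_{-1}$.
Given an itinerary $v$, solve the linear equation
\[
 b'(s)=b(s)X(v(s)),\qquad b(0)=1 .
\]
The solution lies in the identity component of $O(E_\kappa)$, and is given by
\begin{equation}\label{series}
 b(s)=1+\sum_{j\ge1}\ \int_{0<s_1<\dots<s_j<s}
 X(v(s_1))\cdots X(v(s_j))\,\d s_1\cdots\d s_j .
\end{equation}
Concatenating itineraries multiplies the final values $b(m)$, and reversing an
itinerary inverts $b(m)$. So, by Lemma \ref{tripod}, $b(m)$ is a cocycle on
pairs of sites. It equals $1$ when $\rho=\rho'$. Hence there is a map
$B:\Sigma\to O(E_\kappa)$ with
\[
 B(0)=1,\qquad B(\rho')=B(\rho)\,b(m).
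\]
By (\ref{mass}), the $j$-th term of (\ref{series}) has norm at most
$(C\|\rho'-\rho\|)^j/j!$. By (\ref{mono}), the first one is $X(\rho'-\rho)$ when
$s=m$. Therefore, as $\rho'\to\rho$,
\begin{equation}\label{taylor}
 B(\rho')=B(\rho)\bigl(1+X(\rho'-\rho)\bigr)+O(\|\rho'-\rho\|^2).
\end{equation}

For a site $(x,\rho)$ put
\[
 n(\rho)=B(\rho)e,\qquad f(x)=B(\rho)x .
\]
The map $f=f_\kappa$ is the {\it bending map}. The functions $\E{v(s)}y$ are
nonnegative, with integral
\begin{equation}\label{small}
 0\le\E{\rho'-\rho}{y}\le\E{\rho'-\rho}{y-x}.
\end{equation}
So, uniformly for $x,y$ in a compact set,
\[
 B(\rho')y-B(\rho)y=-\kappa B(\rho)\int_0^m\E{v(s)}{y}\,b(s)e\,\d s
 =O(\|\rho'-\rho\|\,\|y-x\|).
\]
Thus $f(x)$ does not depend on $\rho\in R(x)$, and $f$ is locally Lipschitz.
Off the weighted leaves it has differential $B(\rho)$, by Lemma \ref{proper}.
It is also isometric on each of the countably many weighted leaves. Hence $f$
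preserves the lengths of Lipschitz paths.

\begin{remark}{\rm
These are the usual objects. Take $x,y$ off the weighted leaves, cut $[x,y]$
into short intervals, and concentrate the mass of each on one of its leaves.
This replaces $v$ by a step function, and $b(m)$ by a product of rotations
$\exp(a_1X(v_1))\cdots\exp(a_jX(v_j))$. As the mesh tends to $0$ the step
functions tend to $v$ in $L^1$, so by (\ref{series}) the products tend to
$b(m)$. This limit is the definition of the bending cocycle in \cite{EM}, and
of its AdS version. Crossing a mass $t$ of copies of one leaf contributes
$\exp(tX(v))$, so $B\circ r$ is the lifted cocycle of \cite{BB1}.}
\end{remark}

\subsection{The Wick rotation}\label{WR}

\begin{teo}\label{key}
The map
\[
 F:\Uu\to E_\kappa,\qquad F=B(r)(e+TN)=n(r)+Tf(N),
\]
is a $\mathrm C^1$ isometric immersion, with
$\d F_p=B(r(p))|_{\mx_0}$ and $\E FF=\kappa-T^2$.
\end{teo}
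\Dim Fix $p=\rho+ax$ and let $q=\rho'+a'y$ tend to $p$. Both $\rho'-\rho$ and
$y-x$ are $O(\|q-p\|)$. By the definition of $X$,
\begin{align*}
 \bigl(1+X(\rho'-\rho)\bigr)(e+a'y)
 &=e+a'y+(\rho'-\rho)-\kappa a'\E{\rho'-\rho}{y}\,e\\
 &=(e+ax)+(q-p)-\kappa a'\E{\rho'-\rho}{y}\,e .
\end{align*}
The last term is $O(\|q-p\|^2)$ by (\ref{small}). So (\ref{taylor}) gives
\[
 F(q)=F(p)+B(\rho)(q-p)+O(\|q-p\|^2).
\]
Since $B\circ r$ is continuous and takes values in $O(E_\kappa)$, all the
claims follow. \cvd

\noindent\emph{Proof of Theorem \ref{main}(1):}
Let $D=[F]$ for $\kappa=1$, and $\Delta=[F]$ for $\kappa=-1$. The image of
$\d F$ is $n(r)^\perp$, while $\E F{n(r)}=\kappa\neq0$. So $F$ is transverse
to the lines through the origin, and $[F]$ is a local
$\mathrm C^1$-diffeomorphism on the whole of $\Uu$. The sign of $\kappa-T^2$
tells in which model a point lands.

Where $\E zz\ne0$, the differential of $z\mapsto|\E zz|^{-1/2}z$ is
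$|\E zz|^{-1/2}$ times the orthogonal projection onto $z^\perp$. We have
$\E{\d F}{\d F}=-\d T^2+k$ and $\E F{\d F}=-T\,\d T$. So the metric of the
model pulls back to
\[
 \frac1{|\kappa-T^2|}\Bigl(-\d T^2+k-\frac{T^2\,\d T^2}{\kappa-T^2}\Bigr)
 =\frac1{|\kappa-T^2|}\Bigl(k-\frac{\d T^2}{1-\kappa T^2}\Bigr).
\]
This is $g$, $h_1$ or $h_{-1}$, according to the case. \cvd

Normalizing $F$, we recognize the three developing maps of \cite{BB1}:
\begin{equation}\label{maps}
\begin{array}{ll}
 D=\sinh\delta\;n(r)+\cosh\delta\;f(N),\qquad&\tanh\delta=1/T<1,\\
 D=\cosh\tau\;n(r)+\sinh\tau\;f(N),&\tanh\tau=T<1,\\
 \Delta=\cos\tau\;n(r)+\sin\tau\;f(N),&\tan\tau=T .
\end{array}
\end{equation}

\subsection{$\Gamma$-invariant constructions}

\noindent\emph{Proof of Theorem \ref{main}(2):}
Let $\gamma\in\Gamma$ act on $E_\kappa$ fixing $e$. It permutes sites and
itineraries, so $\rho(\gamma\xi)=\gamma\rho(\xi)+\rho(\gamma x_0)$. Hence
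$\tilde\gamma(p)=\gamma p+\rho(\gamma x_0)$ defines an isometric action on
$\Uu$, for which $T$ is invariant and $N,r$ are equivariant. From
$X(\gamma v)=\gamma X(v)\gamma^{-1}$ we get
$B(\tilde\gamma\rho)=B(\tilde\gamma0)\,\gamma B(\rho)\gamma^{-1}$. So
$\mathrm{hol}(\gamma)=B(\tilde\gamma0)\gamma$ is a representation, and
$F\circ\tilde\gamma=\mathrm{hol}(\gamma)\circ F$. \cvd

If $\Gamma$ is discrete and torsion-free, the action on $\Uu$ is free and
proper because $N$ is equivariant. All the structures then pass to the quotient.

\subsection{The two boundaries of $M_\lambda$}

Here $\kappa=1$.

\paragraph{Hyperbolic boundary}
We prove Theorem \ref{main}(3). Since $g=\d\delta^2+k/(T^2-1)$, both $\delta$
and $N$ are $1$-Lipschitz, the latter by Proposition \ref{domain}(3). We claim
that
\begin{equation}\label{dist}
 d(N(p),N(q))\le d_g(p,q)\le d(N(p),N(q))+\delta(p)+\delta(q).
\end{equation}
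Let $(x,\rho)$, $(y,\rho')$ be the sites of $p,q$. Move a site from the first
to the second over the segment $[x,y]$, crossing weighted leaves copy by copy.
Use as parameter the distance travelled plus the mass crossed. Then
$\rho(t)+ax(t)$ is a Lipschitz path in $\Uu(a)$, of $k$-length at most
$m+a\,d(x,y)$. Its $g$-length is at most $(m+a\,d(x,y))/\sqrt{a^2-1}$. For
large $a$, its ends are joined to $p$ and $q$ by gradient lines of lengths
less than $\delta(p)$ and $\delta(q)$. Letting $a\to\infty$ gives (\ref{dist}).

Along a Cauchy sequence, $N$ and $\delta$ converge. If $\lim\delta>0$, the
sequence converges in $M_\lambda$, by properness of $(N,T)$. By (\ref{dist}),
the sequences with $\delta\to0$ and $N\to x$ define one point of the
completion, and these points form an isometric copy of $\mh^2$. Thus
$(N,\delta)$ extends to a proper map
$\overline M_\lambda\to\mh^2\times[0,\infty)$. The gradient line from $p$
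reaches the boundary with length $\delta(p)$, so $\delta$ is the distance from
the boundary. As $r$ and $n(r)$ are bounded when $N$ is, (\ref{maps}) shows
that $D$ extends continuously by $f$.

Finally, let $\Pi:\mx_0\to x_0^\perp\cong\mr^2$ be the orthogonal projection,
and put
\[
 \Psi(p)=\bigl(\Pi(p)/T,\ \delta\bigr)=\bigl(\Pi N+\Pi r/T,\ \delta\bigr).
\]
This extends continuously to the boundary by the bijection
$x\mapsto(\Pi x,0)$. By (\ref{mono}),
$\E{\Pi r}{\Pi N}=\E rN+\E r{x_0}\E N{x_0}\ge0$. So $|\Pi(p)/T|\ge|\Pi N|$,
and $\Psi$ is proper. On $M_\lambda$ it is an injective local diffeomorphism,
because $\d T(x_0)\ge1$ and $\Uu$ is convex. Being proper, it maps $M_\lambda$
onto $\mr^2\times(0,\infty)$. Thus
$\Psi:\overline M_\lambda\to\mr^2\times[0,\infty)$ is a proper continuous
bijection, hence a homeomorphism. \cvd

\paragraph{Projective boundary}
We recall the definitions. A {\it round disc} in a simply connected projective
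surface is an open set $\Dd$ that the developing map $D$ sends homeomorphically
onto a round disc $\md\subset S^2_\infty$. Its {\it core} is the part of $\Dd$
sent to the hyperbolic convex hull of
$\partial\md\setminus D(\overline\Dd)$. By Kulkarni and Pinkall \cite{KP},
unless the surface is the standard plane or sphere, every point lies in the
core of exactly one maximal round disc. These cores are the {\it canonical
strata}. The {\it Thurston metric} at the point is the hyperbolic metric of
that disc.

\smallskip
\noindent\emph{Proof of Theorem \ref{main}(4):}
The map $F$ immerses $(\Uu(1),k)$ isometrically in the future light cone of
$E_1$, so $D$ is conformal there. Fix $\rho\in\Sigma$ and consider on $\Uu(1)$
the $\mathrm C^1$ function $u=\E F{n(\rho)}$. It equals $1$ on the fibre
$\rho+C_\rho$ of $r$. Let $\Dd_\rho$ be the component of $\{u>0\}$ containing
this fibre. We claim that
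\begin{equation}\label{u}
 u\le1\ \text{ on }\Dd_\rho,\quad\text{with equality only on }\rho+C_\rho .
\end{equation}

For $q=\rho'+y\in\Uu(1)$ write $b(s)^{-1}e=c(s)e+w(s)$, with $w(s)\in\mx_0$.
Then $c'=\E vw$, $w'=-cv$, $c(0)=1$ and $w(0)=0$. Since
$u(q)=\E{e+y}{b(m)^{-1}e}$, we get
\[
 c'(s)=-\int_0^sc(t)\E{v(s)}{v(t)}\,\d t,\qquad
 u(q)=c(m)-\int_0^mc(t)\E{v(t)}y\,\d t .
\]
Let $\underline c(q)=\min c$. This is the minimum of $\E{n(\cdot)}{n(\rho)}$ on
the arc $[\rho,r(q)]$. It is continuous in $q$: by Lemma \ref{tripod} the arcs
for $q$ and a nearby $q'$ differ only within $[r(q),r(q')]$, where $n$ varies
by $O(\|q'-q\|)$. If $\underline c(q)\ge0$, then (\ref{signs}) and the two
formulas show that $c$ is strictly decreasing, and that
\[
 u(q)\le c(m)=\underline c(q)\le1 ,
\]
the last inequality being strict when $m>0$. In particular $\underline c$
cannot vanish where $u>0$. So it is positive on the connected set $\Dd_\rho$,
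and (\ref{u}) follows.

The future null vectors $z$ with $\E z{n(\rho)}>0$ define a round disc $\md$.
The map $z\mapsto z/\E z{n(\rho)}-n(\rho)$ identifies it with the hyperbolic
plane in $n(\rho)^\perp$. As $\E FF=\E F{\d F}=0$, its hyperbolic metric pulls
back to $k/u^2$ on $\Dd_\rho$. This metric is complete. Indeed, by (\ref{u}) a
path of finite length has finite $k$-length, so it converges in $\Uu(1)$. Near
the limit point $|\d\log u|\le C|\d p|_k/u$, so $u$ stays away from $0$ along
the path. Therefore $D:\Dd_\rho\to\md$ is a covering, hence a diffeomorphism.

The fibre $\rho+C_\rho$ corresponds to $B(\rho)C_\rho\subset n(\rho)^\perp$,
which is the convex hull of at least two ideal points. None of these is of the
form $D(q)$ with $q\in\overline\Dd_\rho$. Otherwise the local inverse of $D$
at $q$ would extend $(D|_{\Dd_\rho})^{-1}$, and a geodesic ray of
$\rho+C_\rho$ would converge to $q$. So the core of $\Dd_\rho$ contains
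$\rho+C_\rho$; in particular $\Uu(1)$ is not the standard plane or sphere.
Also $\Dd_\rho$ is maximal, since the image of a larger round disc would
contain all of $\partial\md$ but at most one point.

The disc $\Dd_\rho$ determines $n(\rho)$, and then $\rho$ by (\ref{u}). The
fibres cover $\Uu(1)$ and distinct cores are disjoint, so the cores are
exactly the fibres. On each of them the Thurston metric is $k/u^2=k$. \cvd

\section{Rescaling: times and initial singularities}\label{dS}

The de Sitter spacetime encoded by $\lambda$ is
$\Uu^1_\lambda=(\Uu(<1),h_1)$. Its developing map fits with that of
$M_\lambda$ along $S^2_\infty$, both being restrictions of $D$. The remaining
statement about it has the same proof as its AdS counterpart.

\smallskip
\noindent\emph{Proof of Theorem \ref{main}(5):}
Apply Lemma \ref{time} with $\tau=\arctanh$ and with $\tau=\arctan$. This
gives the cosmological times and the Cauchy surfaces. In all three Lorentzian
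metrics the time of $p$ is realized by the same segment, ending at $r(p)$.

Let $p_j\in\Uu$ tend to $\rho\in R(x)$. In
\[
 \E{p_j-\rho}{x}=\E{r(p_j)-\rho}{x}+T(p_j)\E{N(p_j)}{x}
\]
both summands are nonpositive, so both tend to $0$. Hence $T(p_j)N(p_j)\to0$
and $r(p_j)\to\rho$. By (\ref{taylor}), $n$ is continuous on $\Sigma$ and
$F(p_j)\to n(\rho)$. So $D$ and $\Delta$ extend continuously to $\Sigma$ by
$n$. The image of the arc $[\rho,\rho']$ has velocity $B(\rho)b(s)v(s)$, a
unit spacelike vector, so lengths are preserved. \cvd

\section{Rescaling: the anti de Sitter domain}\label{AdS}

We prove Theorem \ref{main}(6). Here $\kappa=-1$, and we regard $\Delta$ as
the map into $\hat\mx_{-1}$ given by (\ref{maps}). Everything rests on the
signs in the series (\ref{series}).

\begin{lem}\label{pos}
For any two sites $(x,\rho)$ and $(y,\rho')$,
\begin{gather*}
 -\E{n(\rho)}{n(\rho')}\ge1+m^2/2,\qquad -\E{n(\rho)}{f(y)}\ge0,\\
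 -\E{f(x)}{f(y)}\ge\cosh d(x,y).
\end{gather*}
\end{lem}
\Dim The left hand sides are $-\E e{b(m)e}$, $-\E e{b(m)y}$ and
$-\E x{b(m)y}$. Consider the closed convex cone spanned by $e$ and the vectors
$v(s)$. By (\ref{signs}), each $X(v(s))$ preserves this cone and sends $y$
into it, and both $-\E e\cdot$ and $-\E x\cdot$ are nonnegative on it. So all
the terms of (\ref{series}) contribute nonnegatively. The term of order $0$
contributes $1$, $0$ and $\cosh d(x,y)$ respectively. The term of order $2$
contributes $\int_{s<t}\E{v(s)}{v(t)}\ge m^2/2$ to the first product. \cvd

\paragraph{Injectivity}
Let $z=\cos\tau\,n(\rho)+\sin\tau\,f(x)$, with $0<\tau<\pi/2$. By the lemma,
\begin{equation}\label{inv}
 -\E z{n(\rho')}\ge(1+m^2/2)\cos\tau,\qquad
 -\E z{f(y)}\ge\sin\tau\cosh d(x,y),
\end{equation}
with equalities at $(y,\rho')=(x,\rho)$. So $z$ determines $\rho$, $x$ and
$\tau$, through the unique minimum points and the minimum values of these two
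functions. Hence $\Delta$ is a diffeomorphism onto a connected open set $W$.
This set misses $S_\lambda=f(\mh^2)$, by (\ref{inv}) and
$\E{f(y)}{n(\rho')}=0$. The lemma also shows that $n$ is injective, and that
$f$ is injective and proper. We already know that $f$ preserves lengths.

\paragraph{The domain of dependence}
We use the standard conformal picture (see \cite{M} and
\cite[Section 4]{BS}). Take an orthonormal basis $e_1,e_2$ of
$x_0^\perp\subset\mx_0$, and write the points of $\hat\mx_{-1}$ as
\[
 z=(\cos\theta\,e+\sin\theta\,x_0+\omega_1e_1+\omega_2e_2)/\omega_3 ,
\]
with $\omega$ in the open hemisphere $\{\omega_3>0\}$ of the unit sphere. The
metric is $(\d\omega^2-\d\theta^2)/\omega_3^2$, and $\theta$ increases to the
future. If $d_S$ is the spherical distance,
\[
 \E z{z'}+1=
 \frac{\cos d_S(\omega,\omega')-\cos(\theta-\theta')}{\omega_3\,\omega_3'} .
\]
Since $n(0)=e$, Lemma \ref{pos} allows us to take $|\theta|\le\pi/2$ on
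$S_\lambda$. It then gives $|\theta-\theta'|<d_S(\omega,\omega')$ for distinct
points of $S_\lambda$. So $\omega\circ f$ is a proper continuous injection
into the hemisphere, and by invariance of domain it is onto. Thus $S_\lambda$
is the graph of a strictly distance decreasing function $\vartheta$.

This function extends to the equator. Its graph there is the curve at infinity
$c_\lambda$ of $S_\lambda$, which we represent by the null vectors
$\zeta=\lim\omega_3f$. The domain of dependence of such a graph is
\begin{align*}
 \Uu^{-1}_\lambda
 &=\{(\omega,\theta)\ |\ |\theta-\vartheta(\omega')|<d_S(\omega,\omega')
   \text{ for all $\omega'$ in the equator}\}\\
 &=\{z\in\hat\mx_{-1}\ |\ \E z\zeta<0\text{ for all }\zeta\in c_\lambda\}
\end{align*}
(see the references above; this is also the description used in \cite{BB1}).
By the second expression it is open and injects into $\mx_{-1}$. It contains
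$S_\lambda$, as one sees by inserting the midpoint of $\omega$ and $\omega'$.
Its fibres over the hemisphere are intervals. So
$\Uu^{-1}_\lambda\setminus S_\lambda$ has two components, and the past one is
$\Pp_\lambda=\{\theta<\vartheta(\omega)\}$.

\paragraph{The image of $\Delta$}
For $\zeta\in c_\lambda$, Lemma \ref{pos} gives $\E{n(\rho)}\zeta\le0$ and
$\E{f(x)}\zeta\le0$. These cannot both vanish, since the orthogonal complement
of $n(\rho)$ and $f(x)$ is positive definite. So
$W\subset\Uu^{-1}_\lambda\setminus S_\lambda$.

Now suppose that $z_j=\cos\tau_j\,n(\rho_j)+\sin\tau_j\,f(x_j)\in W$ tends to
$z\in\Uu^{-1}_\lambda$. By compactness there is $\varepsilon>0$ such that
$-\E{z_j}\zeta\ge\varepsilon\|\zeta\|$ for all $j$ and all
$\zeta\in c_\lambda$. This inequality passes to the convex cone spanned by
$c_\lambda$. That cone contains $S_\lambda$, because $f$ is linear on each
stratum and a stratum is the convex hull of its ideal points. Hence
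\[
 \sin\tau_j=-\E{z_j}{f(x_j)}\ge\varepsilon\|f(x_j)\| .
\]
So $x_j$ is bounded and $\tau_j$ stays away from $0$. By Lemma \ref{proper},
every subsequence has a further one along which
$(x_j,\rho_j,\tau_j)\to(x,\rho,\tau)$, with $(x,\rho)$ a site and
$0<\tau\le\pi/2$. Then either $z\in W$, or $\tau=\pi/2$ and $z=f(x)$.

Thus $W$ is connected, open and closed in
$\Uu^{-1}_\lambda\setminus S_\lambda$. It contains the points
$\cos\tau\,e+\sin\tau\,x_0$, which lie in the past of $f(x_0)=x_0$. Therefore
$W=\Pp_\lambda$.

A past directed causal curve of $\Uu^{-1}_\lambda$ starting in
$\Pp_\lambda\cup S_\lambda$ lies in $\Pp_\lambda$ after its first point. So
the cosmological time of $\Uu^{-1}_\lambda$ is $\arctan T$ on $\Pp_\lambda$,
equals $\pi/2$ on $S_\lambda$, and is larger in the future of $S_\lambda$.

\paragraph{WR of the slab}
We have just seen that $\Delta(p_j)\to f_{-1}(x)$ forces $N(p_j)\to x$ and
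$T(p_j)\to\infty$. Then $D(p_j)\to f_1(x)$, by (\ref{maps}). So
$D\circ\Delta^{-1}$ extends continuously to $S_\lambda$ by
$f_1\circ f_{-1}^{-1}$. On the level $\pi/4$, where $T=1$, it is already
defined, and it is the developing map of Theorem \ref{main}(4). This proves
(6), and with it Theorem \ref{main}. \cvd

\end{document}
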